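# Shape conservation and macroscopic excitation of trapped Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract**

A criterion is derived that decides whether an external field excites a trapped Bose gas or only displaces it. For analytic potentials and the exact many-body dynamics, starting from a ground or thermal state, there are only two possibilities. Either the field transports the cloud rigidly, or the excitation energy per atom and the deformation of the density exceed a positive constant. Under three explicit bounds on the system, this constant does not depend on the number of atoms, the temperature, the interaction, or the Planck constant. The multifrequency fields of the first kind are then studied. A field with $K$ frequencies can conserve the shape only if the trap is polynomial along the motion. For nondegenerate traps the degree is at most $2K$, and at most $K+1$ for rectilinear motion, and both bounds are attained. These results correct and extend the shape-conservation theorem of the theory of nonlinear coherent modes.

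*Keywords*: trapped Bose gas, coherent modes, shape conservation, harmonic potential theorem, passive states

**Contents**

1. Introduction
2. Trapped atomic system
3. Comoving frame
4. Excitation criterion
5. Balance relations
6. Macroscopic excitation
7. Multifrequency fields
8. Coherent modes
9. Conclusion

## 1. Introduction

A trapped Bose-Einstein condensate can be driven out of its ground state by modulating the trap. Yukalov, Yukalova and Bagnato proposed to populate in this way the excited stationary solutions of the nonlinear Schrödinger equation, called coherent modes [1], and have reviewed the subject in [2]. Not every field is suitable, since some fields only carry the cloud along. The criterion given in Sec. 9 of [2], following [3], is the *shape-conservation theorem*. It asserts that the density moves rigidly if and only if the trap is harmonic and the field is linear in the coordinates. It concerns zero temperature and weak interactions, and it does not estimate the excitation produced by other fields.

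The sufficiency of these conditions is the harmonic potential theorem of Kohn and Dobson [4,5]. It is also known that a translated trap, supplemented by an inertial force, transports a stationary state rigidly. This has been studied for solitary waves [6,7], nonspreading packets [8], and shortcuts to adiabaticity [9,10]. The converse question belongs to the density-potential problem of Runge and Gross [11], for which Lauritsen, Lewin and Oldenburg have recently proved existence and uniqueness theorems at a fixed particle number [12]. A static characterization of harmonic many-body traps is given in [13].

Mode generation, however, is a macroscopic effect. Uniqueness at a fixed number of atoms does not exclude that the excitation per atom disappears for large clouds or strong interactions. Theorem 1 below excludes this. It gives a lower bound that is uniform in the number of atoms, and it needs neither a spectral gap, nor a pointwise positive density, nor perturbation theory.

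Theorem 2 restricts the traps that admit rigid transport by the multifrequency fields of [2]. It shows that the statement of [2,3] survives for a purely alternating field with one frequency, provided harmonicity is required only along the motion. The statement fails already for two frequencies.

The main tool is the passivity of equilibrium states [14]. It is combined with the phase variation familiar from Bloch's theorem on persistent currents [15].

Below, the atomic mass is set to one. The Planck constant is kept as a dimensionless parameter $0<\hbar\le1$, so that semiclassical clouds are included.

## 2. Trapped atomic system

Consider $N$ bosons in $d\le3$ dimensions, during the time $0\le t\le\tau$, with the Hamiltonian

$$
H(t)=H_0+\lambda\sum_iV(\mathbf r_i,t),\qquad
H_0=\sum_i\Big[-\frac{\hbar^2}{2}\nabla_i^2+U(\mathbf r_i)\Big]+\sum_{i<j}\Phi(\mathbf r_i-\mathbf r_j), \tag{1}
$$

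where $0<\lambda\le1$. The trap $U$ and the field $V$ are smooth. For some $C_0\ge1$, they satisfy

$$
U\ge1+\frac{r^2}{C_0},\qquad U+V\ge\frac U{C_0}-C_0,\qquad |\partial^kU|+|\partial^kV|\le C_0U, \tag{2}
$$

where $\partial^k$ is any derivative in $\mathbf r$ and $t$ of order $0\le k\le3$. In particular, $U(\mathbf r+\mathbf a)\le e^{C|\mathbf a|}U(\mathbf r)$.

The interaction $\Phi\ge0$ is even, twice continuously differentiable outside the origin, and form-bounded by the Laplacian. All the operators $H(t)$ then have the same form domain. By Kisyński's theorem [16], the evolution is unitary, is strongly continuous in this domain, and solves the Schrödinger equation in its dual. The energy balance $d\langle H\rangle/dt=\langle\partial_tH\rangle$ holds.

The statistical operator is $\Gamma(t)$. Its one-body density $\rho$ and current $\mathbf j$ are taken per atom, so that $\int\rho=1$.

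The initial state $\Gamma_0$, with density $\rho_0$, is an *equilibrium state*. This means that it is diagonal in an eigenbasis of $H_0$, with weights that do not increase with energy. Ground states and Gibbs states are examples. Such states are passive [14]: for every unitary $S$,

$$
{\rm Tr}\,H_0S\Gamma_0S^\dagger\ \ge\ {\rm Tr}\,H_0\Gamma_0\equiv Ne_0 . \tag{3}
$$

A system $(N,\hbar,\Phi,\Gamma_0)$ will be called *$M$-admissible* if

$$
e_0\le M,\qquad \int\min\{\rho_0,M\}\,d\mathbf r\ge\frac1M,\qquad
\sum_{i<j}\Phi^*(\mathbf r_i-\mathbf r_j)\le MH_0, \tag{4}
$$

where $\Phi^*\equiv r|\nabla\Phi|+r^2|\nabla\nabla\Phi|$.

The second condition prevents the whole cloud from shrinking to a point. For $\hbar=1$ it follows from the first, with a larger $M$, by the Sobolev inequality for $\sqrt{\rho_0}$.

The third condition holds whenever $\Phi^*\le M\Phi$. This covers the Coulomb potential and the potentials $A(1+r^2/r_0^2)^{-q}$ of any strength $A$ and range $r_0$, including the Gross-Pitaevskii scaling $A\sim N^2$, $r_0\sim1/N$. It also holds for mean-field interactions $\Phi=\Phi_1/N$ with bounded $\Phi_1^*$.

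## 3. Comoving frame

The displacement of the center of mass, $\mathbf a(t)=\int\mathbf r\,(\rho-\rho_0)$, obeys the Ehrenfest relations

$$
\dot{\mathbf a}=\int\mathbf j,\qquad \ddot{\mathbf a}=-\int\rho\,\nabla(U+\lambda V),\qquad \mathbf a(0)=\dot{\mathbf a}(0)=0 . \tag{5}
$$

The initial velocity vanishes because $\Gamma_0$ is stationary under $H_0$.

We pass to the comoving frame by the unitary transformation

$$
\Psi\ \mapsto\ \exp\Big(-\frac i\hbar\,\dot{\mathbf a}\cdot\sum_i\mathbf r_i\Big)\,\Psi(\mathbf r_1+\mathbf a,\ldots,\mathbf r_N+\mathbf a).
$$

Quantities in this frame carry a tilde. We have $\tilde\Gamma(0)=\Gamma_0$. Up to a function of time, the new Hamiltonian is $\tilde H=H_0+\sum_iD(\mathbf r_i,t)$, with the residual potential

$$
D=F+\ddot{\mathbf a}\cdot\mathbf r,\qquad F=U(\mathbf r+\mathbf a)-U(\mathbf r)+\lambda V(\mathbf r+\mathbf a,t). \tag{6}
$$

Introduce

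$$
e(t)=\frac1N\,{\rm Tr}\,H_0\tilde\Gamma(t)-e_0\ge0,\qquad \sigma(\mathbf r,t)=\rho(\mathbf r+\mathbf a,t)-\rho_0(\mathbf r).
$$

The *excitation energy* and the *deformation* are

$$
E=\max_te(t),\qquad \Delta=\max_t\int U\,|\sigma|\,d\mathbf r . \tag{7}
$$

The shape is conserved, in the sense of [2], exactly when $\Delta=0$.

The field $V$ will be called *rigid* if

$$
V(\mathbf r,t)=U(\mathbf r-\mathbf a(t))-U(\mathbf r)-\ddot{\mathbf a}(t)\cdot\mathbf r+c(t) \tag{8}
$$

for some function $c$ and some twice continuously differentiable path with $\mathbf a(0)=\dot{\mathbf a}(0)=0$. It will be called *infinitesimally rigid* if, for some such path,

$$
V(\mathbf r,t)=-\mathbf a(t)\cdot\nabla U(\mathbf r)-\ddot{\mathbf a}(t)\cdot\mathbf r+c(t). \tag{9}
$$

Both properties involve only $U$ and $V$, and not the atoms.

## 4. Excitation criterion

**Theorem 1.** *Let $U$ and $V$ satisfy (2) and be real-analytic in $\mathbf r$. Fix $\tau$ and $M$.*

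*(i) If $V$ is rigid and $\lambda=1$, then $E=\Delta=0$ for every system.*

*(ii) If $V$ is not rigid and $\lambda=1$, there is $\kappa>0$ such that, for every $M$-admissible system,*

$$
E\ge\kappa,\qquad\Delta\ge\kappa .
$$

*(iii) If $V$ is not infinitesimally rigid, there are $\kappa,\lambda_0>0$ such that, for every $M$-admissible system and all $\lambda\le\lambda_0$,*

$$
E\ge\kappa\lambda^2,\qquad\Delta\ge\kappa\lambda .
$$

*The constants $\kappa$ and $\lambda_0$ depend only on $U$, $V$, $\tau$ and $M$.*

Part (i) is the known construction [5,10]. In the frame following the path in (8), the potential (6) depends on time only, so the state remains $\Gamma_0$.

Parts (ii) and (iii) are new. They are proved in the next two sections. There, $C$ denotes constants that depend only on $U$, $V$, $\tau$, $M$ and the chosen test functions.

## 5. Balance relations

### 5.1. Bounded energy

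Let $h(t)={\rm Tr}\,H(t)\Gamma(t)/N$. By (2), $H(t)\ge H_0/C_0-C_0N$, so that

$$
|\dot h|=\lambda\Big|\int\rho\,\partial_tV\Big|\le C\int\rho\,U\le C(h+C).
$$

Since $h(0)\le C$, Gronwall's inequality bounds the kinetic, trap and interaction energies per atom. Hence $\mathbf a$ and $\dot{\mathbf a}$ are bounded. Changing the frame, we get

$$
e_0+e(t)\le C,\qquad\int U\tilde\rho\le C . \tag{10}
$$

### 5.2. Current and stress

The state $\tilde\Gamma(t)$ is unitarily equivalent to $\Gamma_0$. By (3), no unitary transformation can lower its energy per atom by more than $e(t)$. We use two families of transformations.

The first is multiplication by $\exp\{is\sum_if(\mathbf r_i)/\hbar\}$, where $f$ is a real test function. It changes the energy per atom by

$$
s\int\tilde{\mathbf j}\cdot\nabla f+\frac{s^2}2\int\tilde\rho\,|\nabla f|^2 .
$$

This is at least $-e$ for all real $s$, whence

$$
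\Big(\int\tilde{\mathbf j}\cdot\nabla f\Big)^2\le2e\int\tilde\rho\,|\nabla f|^2 . \tag{11}
$$

Integrating the continuity equation then gives

$$
\Big|\int\sigma f\Big|\le\tau\sqrt{2E}\,\max|\nabla f| . \tag{12}
$$

For the second family, let $\mathbf X$ be a smooth vector field, either compactly supported or constant. Let $S_s=\exp(-isP/\hbar)$, where

$$
P=\frac12\sum_i\big[\mathbf X(\mathbf r_i)\cdot\mathbf p_i+\mathbf p_i\cdot\mathbf X(\mathbf r_i)\big].
$$

This unitary group moves all atoms along the flow of $\mathbf X$. Put $w(s)={\rm Tr}\,H_0S_s\tilde\Gamma S_s^\dagger/N$. We claim that

$$
|w'(s)|+|w''(s)|\le Cw(s). \tag{13}
$$

By the group property, it suffices to check this at $s=0$ for an arbitrary state of finite energy. There are three contributions.

- After a change of variables, the kinetic energy of $S_s\Psi$ is $\frac{\hbar^2}2\sum_i\int|A_s(\mathbf r_i)\nabla_i\Psi+\mathbf b_s(\mathbf r_i)\Psi|^2$. The matrix $A_s$ and the vector $\mathbf b_s$ depend only on the flow and have bounded derivatives in $s$. So the first two derivatives of this energy are bounded by $C$ times the sum of the kinetic energy and $N$. Also $N\le H_0$, since $U\ge1$.
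- The derivatives of the trap energy are bounded by $C\langle\sum_iU(\mathbf r_i)\rangle$, according to (2).
- The separation $\mathbf x(s)$ of two atoms obeys $|\mathbf x'|+|\mathbf x''|\le C|\mathbf x|$, because $\mathbf X$ and $(\mathbf X\cdot\nabla)\mathbf X$ are Lipschitz. So the derivatives of $\Phi(\mathbf x(s))$ are bounded by $C\Phi^*$, and (4) applies.

This proves (13). Together with (10), it gives $|w''|\le C$ for $|s|\le1$.

Passivity means that $w(s)\ge w(0)-e$. Taylor's formula therefore yields $|w'(0)|\le e/s+Cs$ for $0<s\le1$. Optimizing in $s$, we find

$$
|w'(0)|\le C\sqrt e . \tag{14}
$$

For constant $\mathbf X$, only the trap contributes to $w'(0)$. Thus

$$
\Big|\int\tilde\rho\,\nabla U\Big|\le C\sqrt e . \tag{15}
$$

### 5.3. Momentum balance

A solution in the form domain satisfies

$$
\hbar\frac d{dt}\langle\Psi,S_s\Psi\rangle=i\big\langle S_{-s}\Psi,\,(S_s^\dagger\tilde HS_s-\tilde H)\Psi\big\rangle .
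$$

Integrate this in time, divide by $s$, and let $s\to0$. The limit exists because the form $S_s^\dagger\tilde HS_s$ is differentiable in $s$, as shown above. Summing over the components of $\tilde\Gamma$, we obtain

$$
\frac d{dt}\int\tilde{\mathbf j}\cdot\mathbf X=-w'(0)-\int\tilde\rho\,\mathbf X\cdot\nabla D .
$$

Take $\mathbf X=\nabla f$, with $f\in C_c^\infty(\mathbb R^d)$. Multiply by $\eta\in C_c^\infty(0,\tau)$ and integrate by parts in time. Then (11) and (14) give

$$
\Big|\int\eta(t)\int\tilde\rho\,\nabla f\cdot\nabla D\;d\mathbf r\,dt\Big|\le C\sqrt E . \tag{16}
$$

Relations (2), (5), (10) and (15) imply $|\ddot{\mathbf a}|\le C(\sqrt E+\lambda+|\mathbf a|)$. By Gronwall's inequality,

$$
|\mathbf a|+|\dot{\mathbf a}|+|\ddot{\mathbf a}|\le C(\lambda+\sqrt E). \tag{17}
$$

### 5.4. Energy balance

The change of frame lowers the kinetic energy per atom by $\dot{\mathbf a}^2/2$. Therefore

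$$
e_0+e=h-\frac{\dot{\mathbf a}^2}2-\int\tilde\rho F .
$$

The energy balance and (5) give

$$
\frac d{dt}\Big(h-\frac{\dot{\mathbf a}^2}2\Big)=\int\tilde\rho\,\partial_tF .
$$

Integrate this equality and substitute $\tilde\rho=\rho_0+\sigma$. The terms containing $\rho_0$ cancel, leaving

$$
e(t)=-\int\sigma F\,d\mathbf r+\int_0^t\!\!\int\sigma\,\partial_{t'}F\,d\mathbf r\,dt' . \tag{18}
$$

By (2) and (17), $|F|+|\partial_tF|\le C(\lambda+\sqrt E)\,U$. Hence

$$
E\le C(\lambda+\sqrt E)\,\Delta . \tag{19}
$$

## 6. Macroscopic excitation

### 6.1. Proof of Theorem 1

If $E\ge\kappa\lambda^2$, then (19) gives $\Delta\ge\sqrt E/C'$, with $C'$ depending on $\kappa$. So only the bounds on $E$ have to be proved.

Suppose they fail. Then there is a sequence of $M$-admissible systems with $E_n/\lambda_n^2\to0$. Here $\lambda_n=1$ in case (ii), and $\lambda_n\to0$ in case (iii).

By (17), the paths $\mathbf a_n/\lambda_n$ have uniformly bounded second derivatives. Along a subsequence, they converge in $C^1$ to a path $\mathbf a$ with $\mathbf a(0)=\dot{\mathbf a}(0)=0$, and their second derivatives converge weak-$*$ in $L^\infty$. The potentials $D_n/\lambda_n$ converge to

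$$
\begin{aligned}
D_*&=U(\mathbf r+\mathbf a)-U(\mathbf r)+V(\mathbf r+\mathbf a,t)+\ddot{\mathbf a}\cdot\mathbf r&&\text{in case (ii)},\\
D_*&=\mathbf a\cdot\nabla U(\mathbf r)+V(\mathbf r,t)+\ddot{\mathbf a}\cdot\mathbf r&&\text{in case (iii)}.
\end{aligned}
$$

Apart from the last term, the convergence is locally uniform, together with the gradients.

The initial densities $\rho_{0n}$ are tight, since $\int U\rho_{0n}\le M$. Along a further subsequence, they converge weakly to a probability measure $\mu$ with $\int U\,d\mu\le M$. The functions $\min\{\rho_{0n},M\}$ converge weak-$*$ to a bounded function $\rho_*\ge0$. By tightness and (4),

$$
d\mu\ge\rho_*\,d\mathbf r,\qquad\int\rho_*\,d\mathbf r\ge\frac1M . \tag{20}
$$

Now divide (16) by $\lambda_n$. The right-hand side tends to zero. The functions $\nabla f\cdot\nabla D_n/\lambda_n$ have uniformly bounded gradients. So, by (12), replacing $\tilde\rho_n$ by $\rho_{0n}$ causes an error $O(\sqrt{E_n})$. In the limit, using a countable dense set of test functions, we find that for almost every $t$,

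$$
\int\nabla f\cdot\nabla D_*\,d\mu=0\qquad\text{for all } f\in C_c^\infty .
$$

Choose $f=\zeta(\mathbf r/R)\arctan D_*$, where $\zeta\ge0$ is a smooth cutoff equal to one near the origin. Since $|\nabla D_*|\le CU$, we get

$$
\int\zeta(\mathbf r/R)\,\frac{|\nabla D_*|^2}{1+D_*^2}\,d\mu\le\frac CR .
$$

Letting $R\to\infty$ shows that $\nabla D_*=0$ almost everywhere with respect to $\mu$. By (20), this happens on a set of positive Lebesgue measure. Since $D_*$ is analytic in $\mathbf r$, its gradient vanishes identically.

The equation $\nabla D_*(0,t)=0$ expresses $\ddot{\mathbf a}$ as a continuous function of $\mathbf a$ and $t$. Thus the path is twice continuously differentiable, and $\nabla D_*=0$ for all $t$. This is relation (8) in case (ii), and relation (9) in case (iii), contrary to the hypothesis. ∎

### 6.2. Optimal order

The power $\lambda^2$ in part (iii) cannot be improved when $|\nabla V|^2\le CU$.

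To see this, let $e_L={\rm Tr}\,H_0(\Gamma-\Gamma_0)/N$ be the excitation in the laboratory frame. It obeys $\dot e_L=-\lambda\int\mathbf j\cdot\nabla V$. Estimates (11) and (15) hold in this frame as well. Taking $f=V$ gives $|\dot e_L|\le C\lambda\sqrt{e_L}$, hence $e_L\le C\lambda^2$.

Then $|\dot{\mathbf a}|$, $|\mathbf a|$ and $|\int\rho\nabla U|$ are at most $C\lambda$. Consequently,

$$
e=e_L-\frac{\dot{\mathbf a}^2}2+\int\rho\,[U(\mathbf r-\mathbf a)-U(\mathbf r)]\le C\lambda^2 .
$$

### 6.3. Mode population

In case (ii), assume in addition that $|\nabla U|$, $|V|$, $|\nabla V|$ and $|\partial_tV|$ are $o(U)$ at infinity, uniformly in time. Then $|F|+|\partial_tF|\le\epsilon U+C_\epsilon$ for any $\epsilon>0$. Choosing $\epsilon$ small and using (10), (18) and $E\ge\kappa$, we obtain

$$
\max_t\int|\sigma|\,d\mathbf r\ge\kappa_1>0,
$$

again uniformly over the $M$-admissible systems.

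Let $n(t)$ be the fraction of atoms in a normalized orbital $\varphi$ in the comoving frame. The trace-norm distance between the one-body density matrix and $|\varphi\rangle\langle\varphi|$ is at most $2\sqrt{1-n}$. Therefore, at some moment of time,

$$
\sqrt{1-n(t)}\ge\frac{\kappa_1}2-\sqrt{1-n(0)} . \tag{21}
$$

If the gas is initially almost completely condensed, a finite fraction of its atoms thus leaves the displaced condensate mode, however large $N$ is.

## 7. Multifrequency fields

It remains to find when the fields used for mode generation are rigid. We take the multifrequency field of [2] and allow for a static part:

$$
V=B_0(\mathbf r)+\frac12\sum_{j=1}^K\big[B_j(\mathbf r)e^{i\omega_jt}+B_j^*(\mathbf r)e^{-i\omega_jt}\big]. \tag{22}
$$

Here $K\ge1$, and the frequencies $\omega_j>0$ are distinct.

Let (8) hold on $[0,\tau]$ for a path $\mathbf a\not\equiv0$ with $\mathbf a(0)=0$. In this section the cloud may be launched with a velocity $\dot{\mathbf a}(0)$. We only require that no projection of $\dot{\mathbf a}$ be a nonzero constant, which is automatic when $\dot{\mathbf a}(0)=0$.

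Let $L$ be the linear span of the path. Write $\mathbf r=\mathbf y+\mathbf z$, with $\mathbf y\in L$ and $\mathbf z\perp L$.

**Theorem 2.** *Let $U$ satisfy (2) and grow at most polynomially. Under the above assumptions, the following statements hold.*

*(i) The trap is a polynomial in $\mathbf y$, of even degree $n\ge2$, with coefficients depending on $\mathbf z$.*

*(ii) Suppose that, for some $\mathbf z$, its homogeneous part $U_n$ of degree $n$ is positive for all $\mathbf y\ne0$. Then $n\le2K$. If the motion is rectilinear, then $n\le K+1$. Both bounds are attained.*

*(iii) Under the same positivity condition, $B_0=0$ implies $n=2$, whatever the number of frequencies.*

*(iv) If $K=1$, $B_0=0$ and $\dot{\mathbf a}(0)=0$, then $U$ is the sum of a quadratic polynomial in $\mathbf y$ and a function of $\mathbf z$. The field is then linear in $\mathbf y$ and independent of $\mathbf z$.*

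The positivity condition is automatic for rectilinear motion. It is also automatic, with $n=p$, if $U$ is bounded above and below by multiples of $r^p$ at infinity.

### 7.1. Polynomial traps

The proof of (i) follows the classical idea that a function whose translates span a finite-dimensional space has a restricted spectrum [17].

Let $\mathcal T$ be the span of the functions $1$ and $e^{\pm i\omega_jt}$ on $[0,\tau]$. Consider a finite combination of point evaluations, with weights $\gamma_l$ at times $t_l$, that annihilates $\mathcal T$. By (8), the function $\sum_l\gamma_lU(\mathbf r-\mathbf a(t_l))$ is affine. Its Fourier transform

$$
\Big(\sum_l\gamma_le^{-i\mathbf k\cdot\mathbf a(t_l)}\Big)\hat U(\mathbf k)
$$

is therefore supported at the origin.

Thus the sum in brackets vanishes at every $\mathbf k\neq0$ in the support of $\hat U$. Since this holds for all such combinations, $e^{-i\mathbf k\cdot\mathbf a(t)}$ belongs to $\mathcal T$.

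An exponential sum of modulus one has a single term. Otherwise the product of its two extreme terms would survive in the squared modulus. Hence $\mathbf k\cdot\dot{\mathbf a}$ is constant, and by assumption it is zero.

So $\hat U$ is supported in $L^\perp$. A tempered distribution has finite order, so $\hat U$ is annihilated by all monomials of sufficiently high degree in the components of $\mathbf k$ along $L$. This means that $U$ is a polynomial in $\mathbf y$. Its degree is even and at least two, because $U\ge r^2/C_0$.

### 7.2. Number of frequencies

For (ii) and (iii), we may assume $n\ge4$. Fix $\mathbf z$ as in (ii), and let $U_m$ be the homogeneous parts of $U$ in $\mathbf y$. For $1\le k\le n-1$, the part of (8) of degree $n-k$ is

$$
F_k=\sum_{l=1}^k\frac{(-\mathbf a\cdot\nabla)^l}{l!}\,U_{n-k+l}-\delta_{k,n-1}\,\ddot{\mathbf a}\cdot\mathbf y . \tag{23}
$$

Its coefficients belong to $\mathcal T$.

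The map $\mathbf a\mapsto\mathbf a\cdot\nabla U_n$ is injective on $L$, since at $\mathbf y=\mathbf a$ its value is $nU_n(\mathbf a)>0$. From $F_1=-\mathbf a\cdot\nabla U_n$, we conclude that the components of $\mathbf a$ belong to $\mathcal T$.

Let $\omega>0$ be the highest frequency of $\mathbf a$, with complex amplitude $\mathbf b\neq0$. The coefficient of $e^{ik\omega t}$ in (23) is $(-\mathbf b\cdot\nabla)^kU_n/k!$, since all other terms have lower frequencies. Whenever this coefficient is nonzero, $k\omega$ must be one of the $\omega_j$.

For rectilinear motion, it is nonzero for all $k\le n-1$. Thus $K\ge n-1$.

In general,

$$
\frac{(\mathbf b^*\cdot\nabla)^{n/2}(\mathbf b\cdot\nabla)^{n/2}U_n}{[(n/2)!]^2}
=\frac1{2\pi}\int_0^{2\pi}U_n\big(\mathbf be^{i\theta}+\mathbf b^*e^{-i\theta}\big)\,d\theta>0 .
$$

So the coefficient is nonzero for all $k\le n/2$, and $K\ge n/2$.

Both bounds are attained for $U=1+r^2+r^n$, when the terms independent of $\mathbf r$ are cancelled by $c(t)$. For the rectilinear path $A(1-\cos t)$, the field (8) has the frequencies $1,\ldots,n-1$. For the circular path $A(\cos t-1,\sin t)$, the function $|\mathbf r-\mathbf a|^2$ contains only the frequencies $0$ and $1$. The field then has the frequencies $1,\ldots,n/2$. This proves (ii).

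### 7.3. Purely alternating fields

Let $B_0=0$, and denote the zero-frequency part by a bar. Then $\overline{F_1}=0$ gives $\overline{\mathbf a}=0$. Next, $\overline{F_2}=0$ gives

$$
\overline{(\mathbf a\cdot\nabla)^2}\,U_n=0 .
$$

The matrix $\overline{\mathbf a\otimes\mathbf a}$ is positive definite on $L$. So $U_n$ is a harmonic function in suitable linear coordinates. This is impossible, since it has a strict minimum at the origin. Hence $n=2$, which proves (iii).

For (iv), differentiate (8) twice in space:

$$
\nabla\nabla V=\nabla\nabla U(\mathbf r-\mathbf a)-\nabla\nabla U(\mathbf r).
$$

The right-hand side has a double zero at $t=0$. A combination of $\cos\omega t$ and $\sin\omega t$ with a double zero vanishes identically. Therefore $V$ is affine.

Differentiating the same relation in time shows that the Hessian of $U$ does not depend on $\mathbf y$, because the velocities span $L$. Thus

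$$
U=q(\mathbf y)+\mathbf y\cdot G\mathbf z+U_\perp(\mathbf z),
$$

with a quadratic polynomial $q$ and a constant matrix $G$. The gradient of $V$ in $\mathbf z$ is $-G^T\mathbf a(t)$. It also has a double zero, so it vanishes, and $G=0$. ∎

### 7.4. Examples and consequences

Part (iv) is the valid form of the criterion of [2,3]. It does not extend to two frequencies. In the plane, take

$$
U=1+\frac{(y-\sin z)^2+z^2}2,\qquad V=A\big[(\cos t-\cos2t)\sin z-3y\cos2t\big]. \tag{24}
$$

This field has the form (8), with the displacement $a=A(\cos t-\cos2t)$ along $y$. The trap is anharmonic, and the field is nonlinear and purely alternating. Nevertheless, every equilibrium cloud keeps its shape, at any amplitude $A$.

The positivity condition in (ii) cannot be dropped. Let

$$
W=y_2^4+y_1y_2^2+\tfrac{25}{12}y_1^2+y_2^2+y_2y_3+\tfrac92y_3^2,\qquad \mathbf s=(3\cos2t,\ \cos t,\ 2\cos3t).
$$

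Expanding $W(\mathbf y-\mathbf s)-\ddot{\mathbf s}\cdot\mathbf y$, one finds that the second and third harmonics cancel in all terms that depend on $\mathbf y$. So the quartic trap $1+W(\mathbf y-\mathbf s(0))$ admits a rigid field with $K=1$, along the path $\mathbf a=\mathbf s-\mathbf s(0)$.

Combining the two theorems gives a test that requires no knowledge of the atomic state.

**Corollary.** *Let $U$ and a field (22) be as in Theorem 1, and let the field not be a function of time alone. Let $U$ be bounded above and below by multiples of $r^p$ at infinity, with $p>2$. Suppose that $B_0=0$, or that $2K<p$, or that $p$ is not an even integer. Then, for $\lambda=1$, all $M$-admissible systems satisfy $E\ge\kappa$ and $\Delta\ge\kappa$, with a common $\kappa>0$.*

Indeed, a rigid field with $\mathbf a\equiv0$ depends on time only, while $\mathbf a\not\equiv0$ is excluded by Theorem 2.

## 8. Coherent modes

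Relation (8) also governs the mean-field setting of [2]. The following lemma is of the same kind as the results of [6–8]. It is included only to show that Theorem 2 and example (24) apply there, also to excited modes.

Consider the equation

$$
i\partial_t\varphi=\Big(-\frac{\nabla^2}2+U+V+g|\varphi|^2\Big)\varphi,
$$

for solutions that are continuous in $H^2$ and continuously differentiable in $L^2$. Let the initial state be a coherent mode $\varphi_n$, that is, a stationary solution for $V=0$, with $\int U|\varphi_n|^2<\infty$.

**Lemma.** *The equality $|\varphi(\mathbf r,t)|=|\varphi_n(\mathbf r-\mathbf a(t))|$ holds for a continuous path if and only if $V$ is rigid.*

*Proof.* Sufficiency follows from the transformation of Sec. 3 and the uniqueness of solutions.

For necessity, note that the path satisfies (5). The function $\chi=e^{-i\dot{\mathbf a}\cdot\mathbf r}\varphi(\mathbf r+\mathbf a,t)$ solves the same equation with $V$ replaced by $D$, up to a function of time. Its modulus $R=|\varphi_n|$ is constant in time.

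On the open set $\Omega=\{R>0\}$, we can write $\chi=e^{i\theta}\varphi_n$, with a unique continuous phase such that $\theta(\mathbf r,0)=0$. The difference of the currents at times $t$ and $0$ is divergence-free. It equals $R^2\nabla\theta$ on $\Omega$ and zero elsewhere. Its modulus is at most $RQ$, where $Q=|\nabla\chi|+|\nabla\varphi_n|\in L^2$.

Test this field with $\xi(R/\epsilon)\arctan\theta$, where $\xi$ rises linearly from $0$ to $1$ on $[1,2]$ and is constant otherwise. The test function has compact support in $\Omega$. This gives

$$
\int\xi(R/\epsilon)\,\frac{R^2|\nabla\theta|^2}{1+\theta^2}\le\pi\int_{\epsilon<R<2\epsilon}Q\,|\nabla R|\ \to\ 0\qquad(\epsilon\to0).
$$

So $\nabla\theta=0$ on $\Omega$, and the equation for $\chi$ yields $\nabla D=0$ there. The mode $\varphi_n$ solves a Schrödinger equation with a locally bounded potential, so it cannot vanish on an open set [18, Theorem XIII.63]. Hence $\Omega$ is dense and $\nabla D\equiv0$, which is (8). ∎

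## 9. Conclusion

Whether an analytic field excites a trapped gas is decided by the trap and the field alone. Rigid fields excite no equilibrium system. Every other field deposits an energy proportional to the number of atoms and deforms the cloud by a finite amount, uniformly over the systems obeying (4).

For multifrequency fields, rigidity forces the trap to be polynomial along the motion. In nondegenerate traps, the degree is limited by the number of frequencies. The criterion of a harmonic trap and a linear field is recovered for a purely alternating monochromatic field.

Some limitations remain. The constant $\kappa$ is obtained by compactness and is not explicit. The theorem does not identify which modes become populated. Hard-core and attractive interactions are outside its assumptions. For excited initial modes, which are not passive, only the qualitative statement of Sec. 8 has been proved.
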